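\documentclass[a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,enumitem,hyperref}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hy}{Hy}
\DeclareMathOperator{\Mn}{Mn}
\DeclareMathOperator{\CoMn}{CoMn}
\DeclareMathOperator{\ext}{ext}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title[Exchangeability by collecting terms]{Exchangeable sets of desirable gambles:\\ representation by collecting terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Cooman and Quaeghebeur showed that a countable exchangeable sequence, modelled by coherent sets of desirable gambles, is represented by a unique Bernstein coherent set of polynomials.
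We give a self-contained proof of about a page, which goes straight from gambles on sequences to polynomials.
It needs no finite representation theorem, no symmetrisation operator and no theory of Bernstein bases.
The same argument yields the finite representation theorems and the rule for updating.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Infinite Representation Theorem of de Cooman and Quaeghebeur \cite[Theorem~22]{CQ}, a version of de Finetti's theorem for sets of desirable gambles.
Our aim is to prove it, in full, by the most direct route we can find.

Sets of desirable gambles describe a subject's beliefs by listing the uncertain rewards she prefers to the status quo; they were developed by Williams \cite{Wi} and Walley \cite{W91,W00}.
Exchangeability, the judgement that the order of the observations does not matter, goes back to de Finetti \cite{dF}.
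De Cooman, Quaeghebeur and Miranda \cite{CQM} used polynomials on a simplex to represent exchangeable lower previsions, and \cite{CQ} carried this over to desirability.
The resulting theorem is the basis for the theory of predictive inference in \cite{CBD}.

The proof in \cite{CQ} has several stages.
A symmetrisation operator leads to a finite representation on count vectors, which the Bernstein basis turns into a finite representation by polynomials.
The condition linking different sequence lengths is then translated twice, from sequences to counts and from counts to polynomials, using a degree elevation operator and Zhou's formula.
Two more lemmas join the finite representations together.
De Bock, Van Camp, Diniz and de Cooman \cite{BCDC} extended the theorem to partial exchangeability, working with gambles that depend on finitely many variables.
Van Camp and de Cooman \cite{VC} extended it to choice functions, and also treated sets of desirable gambles afresh, using quotient spaces and order isomorphisms.
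Their account is the closest to ours, and we take from it the idea of separating representation from coherence.
It too reaches the countable case by way of symmetrisation, the Bernstein basis and two finite representation theorems.\footnote{Our comparison is with \cite{CQ} and \cite{VC}, whose results we number as in the arXiv versions. For \cite{BCDC} we rely on the description in \cite{VC}.}

These stages can be left out.
Read a gamble $f$ on sequences of length $n$ as the expression $\sum_x f(x)\theta_{x_1}\cdots\theta_{x_n}$.
Exchangeability allows us to reorder the factors, and so to collect like terms.
Adding an irrelevant variable multiplies the expression by $\sum_z\theta_z$.
These two operations account for every way in which two such expressions can define the same function on the simplex.
So the desirability of a gamble depends only on that function, and the theorem follows.

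We claim novelty only for this shortened argument.
Its ingredients, collected in Lemma~\ref{lem}, are explicit or implicit in \cite{CQ,VC}, and the comparison of coefficients we use is the usual way of showing that Bernstein polynomials are linearly independent.
Algebraically, collecting terms is the familiar passage from a tensor algebra to a polynomial ring.
A similar use of polynomials occurs in Renault's computation of the dimension group of Pascal's triangle \cite[Appendix]{Re}.

We begin in Section~\ref{sec:des} with the models and the conditions imposed on them.
Section~\ref{sec:poly} introduces the polynomials and states our only lemma.
Section~\ref{sec:rep} contains the Infinite Representation Theorem, followed by the finite theorems and the updating rule.
All proofs are in Appendix~\ref{app}.
The one fact we take for granted there is that a real polynomial that vanishes on a non-empty open set has only zero coefficients.

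\section{Desirability and exchangeability}\label{sec:des}

\subsection{Coherence}
A \emph{gamble} on a non-empty finite set $\Omega$ is a real function on it, and $\G(\Omega)$ is the linear space of all gambles.
We call $f$ \emph{positive}, and write $f>0$, if $f\geq0$ and $f\neq0$.
The indicator of a set $A$ is $I_A$, and $I_x$ stands for $I_{\{x\}}$.

\begin{definition}[Coherence]
A set $\R\subseteq\G(\Omega)$ is \emph{coherent} if
\begin{enumerate}[label=\upshape D\arabic*.]
\item $0\notin\R$;
\item $\R$ contains every positive gamble;
\item $\lambda f\in\R$ whenever $f\in\R$ and $\lambda>0$;
\item $f_1+f_2\in\R$ whenever $f_1,f_2\in\R$.
\end{enumerate}
\end{definition}

\subsection{Exchangeability and time-consistency}
Fix a non-empty finite set $\X$ of values.
Throughout, $n$ and $k$ are positive integers.
A permutation $\pi$ of $\{1,\dots,n\}$ acts on sequences $x\in\X^n$ by $\pi x:=(x_{\pi(1)},\dots,x_{\pi(n)})$.
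A \emph{permutation difference} is a gamble of the form $u-u\circ\pi$, with $u\in\G(\X^n)$.

\begin{definition}[Exchangeability]
A set $\R\subseteq\G(\X^n)$ is \emph{exchangeable} if adding a permutation difference to an element of\/ $\R$ always gives an element of\/ $\R$.
\end{definition}

\noindent This is condition~(ii) of \cite[Definition~3]{CQ}.
By repetition, we may then add any finite sum of permutation differences, that is, any element of their linear span.

For $n\leq k$, the \emph{cylindrical extension} of $f\in\G(\X^n)$ to $\X^k$ is given by $\ext_n^k(f)(x):=f(x_1,\dots,x_n)$.

\begin{definition}[Time-consistency]
A family of sets $\R^n\subseteq\G(\X^n)$, $n\geq1$, is \emph{time-consistent} if
$f\in\R^n\Leftrightarrow\ext_n^k(f)\in\R^k$ for all $n\leq k$ and all $f\in\G(\X^n)$.
\end{definition}

\noindent As $\ext_n^k$ is injective, this is the condition $\ext_n^k(\R^n)=\R^k\cap\ext_n^k(\G(\X^n))$ used in \cite{CQ}.
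We call a family coherent, or exchangeable, when all its members are.

\section{From gambles to polynomials}\label{sec:poly}

\subsection{Count vectors and multinomial expectations}
The \emph{count vector} $T(x)$ of $x\in\X^n$ records how often each $z\in\X$ occurs in $x$.
Let $\N^n:=T(\X^n)$, and for $m\in\N^n$ let $[m]$ be the set of sequences with count vector $m$.
Two sequences lie in the same $[m]$ exactly when one is a permutation of the other.

Let $\Sigma:=\{\theta\in\mathbb{R}^\X\colon\theta\geq0,\ \sum_z\theta_z=1\}$.
We write $\V$ for the space of restrictions to $\Sigma$ of real polynomials, and $\V^n$ for the restrictions of those of degree at most $n$.
With $\theta^m:=\prod_z\theta_z^{m_z}$, the \emph{Bernstein polynomials} are $B_m(\theta):=\lvert[m]\rvert\,\theta^m$.
The statement of the theorem involves three linear maps.
For $f\in\G(\X^n)$ and $g\in\G(\N^n)$, let
\[
\Hy^n(f)(m):=\frac{1}{\lvert[m]\rvert}\sum_{x\in[m]}f(x),\qquad
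\CoMn^n(g):=\sum_{m\in\N^n}g(m)B_m,
\]
and let $\Mn^n:=\CoMn^n\circ\Hy^n$.
The map $\Hy^n$ is onto $\G(\N^n)$, because
\begin{equation}\label{eq:onto}
\Hy^n(g\circ T)=g.
\end{equation}
In the \emph{multinomial expectation} $\Mn^n$, the factors $\lvert[m]\rvert$ cancel:
\begin{equation}\label{eq:mn}
\Mn^n(f)(\theta)
=\sum_{m\in\N^n}\Bigl(\sum_{x\in[m]}f(x)\Bigr)\theta^m
=\sum_{x\in\X^n}f(x)\,\theta_{x_1}\cdots\theta_{x_n}.
\end{equation}

\subsection{Bernstein coherence}
A polynomial has a \emph{positive expansion of degree $n$} if it equals $\CoMn^n(g)$ for some $g>0$.

\begin{definition}[Bernstein coherence]\label{def:bern}
A set $\cH\subseteq\V$ is \emph{Bernstein coherent} if
\begin{enumerate}[label=\upshape B\arabic*.]
\item $0\notin\cH$;
\item $\cH$ contains every polynomial with a positive expansion of some degree;
\item $\lambda p\in\cH$ whenever $p\in\cH$ and $\lambda>0$;
\item $p_1+p_2\in\cH$ whenever $p_1,p_2\in\cH$.
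\end{enumerate}
A set $\cH\subseteq\V^n$ is \emph{Bernstein coherent at degree $n$} if it satisfies these conditions with {\upshape B2} restricted to expansions of degree $n$.
\end{definition}

\noindent These are Definitions~6 and~5 of \cite{CQ}, where the gamble $g$ with $p=\CoMn^n(g)$ is denoted by $b_p^n$.
Allowing degree zero would add nothing, since a positive constant has a positive expansion of degree one.

\subsection{Collecting terms}
Everything we need to know about $\Mn^n$ can be read off from Eq.~\eqref{eq:mn}.

\begin{lemma}\label{lem}
For all $n\leq k$ and all gambles $f$ and $h$ on $\X^n$:
\begin{enumerate}[label=\upshape M\arabic*.]
\item $\Mn^k(\ext_n^k(f))=\Mn^n(f)$;
\item the range of\/ $\Mn^n$ is $\V^n$;
\item $\Mn^n$ maps the positive gambles onto the polynomials with a positive expansion of degree $n$;
\item $\Mn^n(h)=0$ iff $h$ is a finite sum of permutation differences.
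\end{enumerate}
\end{lemma}

\begin{example}
Let $\X=\{b,w\}$, and consider the gambles $f':=I_b-I_w$ on $\X$ and $f:=I_{(b,b)}-I_{(w,w)}$ on $\X^2$.
Their polynomials $\theta_b-\theta_w$ and $\theta_b^2-\theta_w^2$ agree on $\Sigma$.
Extending $f'$ to $\X^2$ amounts to expanding
\[
(\theta_b-\theta_w)(\theta_b+\theta_w)
=\theta_b\theta_b+\theta_b\theta_w-\theta_w\theta_b-\theta_w\theta_w.
\]
Cancelling the two middle terms amounts to adding the permutation difference $I_{(w,b)}-I_{(b,w)}$, and this leaves $f$.
So in a time-consistent and exchangeable family, $f\in\R^2$ iff $f'\in\R^1$.
By M1 and M4, any two gambles with the same polynomial are related in this way.~$\blacklozenge$
\end{example}

\section{Representation}\label{sec:rep}

\subsection{Infinite representation}
We can now state the main result, which is \cite[Theorem~22]{CQ}.

\begin{theorem}[Infinite Representation]\label{thm:inf}
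Consider sets $\R^n\subseteq\G(\X^n)$, $n\geq1$, and put $\cS^n:=\Hy^n(\R^n)$ and $\cH^n:=\Mn^n(\R^n)=\CoMn^n(\cS^n)$.
The family $(\R^n)$ is time-consistent, coherent and exchangeable iff some Bernstein coherent $\cH\subseteq\V$ satisfies
\begin{equation}\label{eq:rep}
\R^n=(\Mn^n)^{-1}(\cH)\quad\text{and}\quad\cS^n=(\CoMn^n)^{-1}(\cH)\qquad\text{for all $n\geq1$}.
\end{equation}
The set $\cH$ is then unique, and equal to $\bigcup_{n\geq1}\cH^n$.
\end{theorem}

\noindent This $\cH$ is known as the \emph{frequency representation} of the family.
In the proof, time-consistency and exchangeability alone produce $\cH$.
The coherence axioms for the family and for $\cH$ then match one by one, in both directions.

\subsection{Finite representation}
The finite theorems \cite[Theorems~17 and~21]{CQ} play no part in the proof of Theorem~\ref{thm:inf}, but they follow from the same argument with $n$ held fixed.

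\begin{theorem}[Finite Representation]\label{thm:fin}
For a set $\R\subseteq\G(\X^n)$, the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\R$ is coherent and exchangeable;
\item $\R=(\Hy^n)^{-1}(\cS)$ for some coherent $\cS\subseteq\G(\N^n)$;
\item $\R=(\Mn^n)^{-1}(\cH)$ for some $\cH\subseteq\V^n$ that is Bernstein coherent at degree $n$.
\end{enumerate}
When they hold, $\cS=\Hy^n(\R)=\{g\colon g\circ T\in\R\}=(\CoMn^n)^{-1}(\cH)$ and $\cH=\Mn^n(\R)=\CoMn^n(\cS)$.
\end{theorem}

\subsection{Updating and representation}
Suppose the first $k$ observations turn out to have count vector $m\in\N^k$.
The updated model for the next $n$ observations is
\[
\R^n\rfloor m:=\{f\in\G(\X^n)\colon I_{[m]}\otimes f\in\R^{k+n}\},
\]
where $(I_{[m]}\otimes f)(y,x):=I_{[m]}(y)f(x)$.
The updating rule \cite[Theorem~23]{CQ} can also be obtained without the intermediate representations.

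\begin{corollary}\label{cor}
Let $(\R^n)$ be time-consistent, coherent and exchangeable, with frequency representation $\cH$.
Then $(\R^n\rfloor m)$ has the same three properties, and its frequency representation is $\{p\in\V\colon B_mp\in\cH\}$.
\end{corollary}

\section{Conclusions}
The Infinite Representation Theorem rests on one observation: in a time-consistent and exchangeable family, two gambles with the same multinomial expectation are either both desirable or both not.
To see this, it is enough to give them the same length and collect terms.

The saving comes from comparing different lengths on sequences, where extension is multiplication by $\sum_z\theta_z=1$.
On count vectors, the same operation is a weighted sum with hypergeometric coefficients, and much of the original proof is spent on carrying time-consistency through it.
In our proof, no set of count gambles is ever shown to be coherent or time-consistent, and the count identity in Eq.~\eqref{eq:rep} is a by-product.

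\appendix
\section{Proofs}\label{app}

\begin{proof}[\bfseries Proof of Lemma~\ref{lem}]
M1. In the last expression in Eq.~\eqref{eq:mn}, summing over the $k-n$ extra coordinates gives the factor $(\sum_z\theta_z)^{k-n}=1$.

M2. By Eq.~\eqref{eq:mn}, the range is included in $\V^n$.
We have $\Mn^1(1)=1$, and $\Mn^j(I_x)=\theta_{x_1}\cdots\theta_{x_j}$ for $x\in\X^j$.
So by M1 the range contains every monomial of degree at most $n$.

M3. If $f>0$ then $\Hy^n(f)>0$, and every $g>0$ arises in this way, from $f=g\circ T$.
Now apply $\CoMn^n$.

M4. Let $c_m:=\sum_{x\in[m]}h(x)$, so that $\Mn^n(h)=\sum_mc_m\theta^m$.
A permutation maps each $[m]$ onto itself, so all $c_m$ vanish when $h$ is a sum of permutation differences.
Conversely, suppose that $\sum_mc_m\theta^m$ vanishes on $\Sigma$.
Being homogeneous, it vanishes on the open set $(0,\infty)^\X$, so all $c_m$ are zero.
Pick one sequence $y_m$ in each $[m]$.
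Then
\[
h=h-\sum_{m\in\N^n}c_mI_{y_m}
=\sum_{m\in\N^n}\sum_{x\in[m]}h(x)\,(I_x-I_{y_m}).
\]
Each term is a permutation difference: take $u=h(x)I_x$ and any $\pi$ with $\pi y_m=x$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:inf}]
Say that a set $\cH\subseteq\V$ \emph{represents} the family if
\[
f\in\R^n\Leftrightarrow\Mn^n(f)\in\cH\qquad\text{for all $n$ and all $f\in\G(\X^n)$}.
\]
This is the first identity in Eq.~\eqref{eq:rep}.
The theorem follows from three claims.

\emph{(a) The family has a representing set iff it is time-consistent and exchangeable.}
A represented family is time-consistent by M1 and exchangeable by M4.
For the converse, let $\cH:=\bigcup_n\cH^n$, so that $f\in\R^n$ implies $\Mn^n(f)\in\cH$.
Suppose that $\Mn^n(f)\in\cH$, so $\Mn^n(f)=\Mn^k(f')$ for some $k$ and some $f'\in\R^k$.
Extending the shorter of the two gambles changes neither its polynomial [M1] nor whether it is desirable [time-consistency], so we may assume that $k=n$.
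By M4, $f-f'$ is a finite sum of permutation differences.
Adding them to $f'$ one at a time gives $f\in\R^n$.

\emph{(b) A representing set $\cH$ equals $\bigcup_n\cH^n$, and satisfies the second identity in Eq.~\eqref{eq:rep}.}
By M2, $\cH^n=\Mn^n(\R^n)=\cH\cap\V^n$; now take the union over $n$.
Moreover, $\R^n$ is the inverse image of $(\CoMn^n)^{-1}(\cH)$ under $\Hy^n$.
As $\Hy^n$ is onto, $\Hy^n(\R^n)=(\CoMn^n)^{-1}(\cH)$.

\emph{(c) A representing set $\cH$ is Bernstein coherent iff every $\R^n$ is coherent.}
B1 corresponds to D1 because $\Mn^n(0)=0$, and B2 corresponds to D2 by M3.
B3 and B4 imply D3 and D4 because $\Mn^n$ is linear.
Conversely, by M2, any $p_1,p_2\in\cH$ are the images of gambles $f_1,f_2$ in one and the same $\R^n$.
By D3 and D4, $\lambda f_1$ (for $\lambda>0$) and $f_1+f_2$ lie in $\R^n$, so $\lambda p_1$ and $p_1+p_2$ lie in $\cH$.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:fin}]
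Let $\Phi$ be either $\Hy^n$, with range $\G(\N^n)$, or $\Mn^n$, with range $\V^n$.
The proof of M4 shows that in both cases the kernel of $\Phi$ consists of the finite sums of permutation differences.
So $\R$ is exchangeable iff $\R+\ker\Phi\subseteq\R$.
This holds iff $\R$ is the inverse image of a subset of the range, which must then be $\Phi(\R)$.
By M3 and its proof, $\Phi$ maps the positive gambles onto the positive elements of $\G(\N^n)$, or onto the polynomials with a positive expansion of degree $n$, respectively.
Hence the four axioms for $\R$ and for $\Phi(\R)$ correspond as in claim~(c).
The remaining identities follow from Eq.~\eqref{eq:onto} and $\Mn^n=\CoMn^n\circ\Hy^n$.
\end{proof}

\begin{proof}[\bfseries Proof of Corollary~\ref{cor}]
Eq.~\eqref{eq:mn} gives $\Mn^{k+n}(I_{[m]}\otimes f)=B_m\Mn^n(f)$, so $\{p\colon B_mp\in\cH\}$ represents the updated family.
Each $\R^n\rfloor m$ is coherent, because $f\mapsto I_{[m]}\otimes f$ is linear and sends positive gambles to positive gambles.
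Now apply claims (a)--(c).
\end{proof}

\begin{thebibliography}{10}
\bibitem{BCDC}
J.~De Bock, A.~Van Camp, M.~A. Diniz and G.~de Cooman.
Representation theorems for partially exchangeable random variables.
\emph{Fuzzy Sets and Systems} 284 (2016), 1--30.

\bibitem{CBD}
G.~de Cooman, J.~De Bock and M.~A. Diniz.
Coherent predictive inference under exchangeability with imprecise probabilities.
\emph{Journal of Artificial Intelligence Research} 52 (2015), 1--95.

\bibitem{CQ}
G.~de Cooman and E.~Quaeghebeur.
Exchangeability and sets of desirable gambles.
\emph{International Journal of Approximate Reasoning} 53 (2012), 363--395. arXiv:0911.4727.

\bibitem{CQM}
G.~de Cooman, E.~Quaeghebeur and E.~Miranda.
Exchangeable lower previsions.
\emph{Bernoulli} 15 (2009), 721--735.

\bibitem{dF}
B.~de Finetti.
La pr\'evision: ses lois logiques, ses sources subjectives.
\emph{Annales de l'Institut Henri Poincar\'e} 7 (1937), 1--68.

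\bibitem{Re}
J.~Renault.
\emph{A Groupoid Approach to $C^*$-Algebras}.
Lecture Notes in Mathematics 793, Springer, 1980.

\bibitem{VC}
A.~Van Camp and G.~de Cooman.
Exchangeable choice functions.
\emph{Proceedings of Machine Learning Research} 62 (2017), 346--357. arXiv:1703.01924.

\bibitem{W91}
P.~Walley.
\emph{Statistical Reasoning with Imprecise Probabilities}.
Chapman and Hall, 1991.

\bibitem{W00}
P.~Walley.
Towards a unified theory of imprecise probability.
\emph{International Journal of Approximate Reasoning} 24 (2000), 125--148.

\bibitem{Wi}
P.~M. Williams.
Notes on conditional previsions.
Technical report, University of Sussex, 1975.
Revised in \emph{International Journal of Approximate Reasoning} 44 (2007), 366--383.
\end{thebibliography}

\end{document}
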